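# A short proof of the El Soufi–Moukadem theorem on critical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Soufi and Moukadem proved that a bounded potential which is critical for an eigenvalue of $-\Delta+q$, among potentials of fixed mean, is smooth and has eigenfunctions whose squares sum to $1$. They proved the converse when the eigenvalue is first or last in its cluster. We give a short direct proof from the min–max principle, one finite-dimensional minimization, and $L^2$ elliptic regularity. We also show that the hypothesis of the converse is necessary, so the theorem becomes an equivalence for every index.

## 1. The theorem

Let $M$ be a compact connected Riemannian manifold, with or without boundary. Put $\mathcal V=H^1(M)$ in the closed and Neumann cases, and $\mathcal V=H^1_0(M)$ in the Dirichlet case. As in [EM], the boundary need not be smooth, but $\mathcal V\subset L^2(M)$ is assumed to be compact. "Smooth" means $C^\infty$ in the interior and up to every $C^\infty$ part of the boundary; see the remark after the proof.

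All functions are real. Integrals use the volume measure normalized by $\int 1=1$, and $\|\cdot\|$ is the $L^2$ norm.

For $q\in L^\infty(M)$, let $\lambda_1(q)\le\lambda_2(q)\le\cdots$ be the eigenvalues of $-\Delta+q$, that is, of the form
$$a_q(f)=\int |\nabla f|^2+qf^2,\qquad f\in\mathcal V.$$
Set $\lambda_0=-\infty$. Call $u$ *admissible* if $u\in L^\infty(M)$ and $\int u=0$. Let $D^+_u$ and $D^-_u$ be the right and left derivatives of $t\mapsto\lambda_i(q+tu)$ at $0$; their existence is proved below. The potential $q$ is *critical* for $\lambda_i$ if $D_u^+D_u^-\le0$ for every admissible $u$.

**Theorem.** *Let $q\in L^\infty(M)$ and $i\ge1$, and let $E$ be the eigenspace of $\lambda_i(q)$. Then $q$ is critical for $\lambda_i$ if and only if both of the following hold:*

- **(S)** *there are $f_1,\dots,f_k\in E$ with $f_1^2+\dots+f_k^2=1$;*
- **(G)** *$\lambda_{i-1}(q)<\lambda_i(q)$ or $\lambda_i(q)<\lambda_{i+1}(q)$.*

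*Moreover, (S) implies that $q$ is smooth. Under Dirichlet conditions (S) is impossible, so there are no critical potentials.*

### Previous results

Everything here except the necessity of (G) is due to El Soufi and Moukadem [EM, Theorems 1.2 and 1.3]. Their proof follows the method of Nadirashvili [N] and El Soufi–Ilias [EI] for extremal metrics. It takes analytic branches of eigenvalues and eigenfunctions from Rellich–Kato theory, differentiates them, and applies a separation theorem. Smoothness comes from an $L^p$ iteration followed by a second bootstrap.

Later work on related problems offers other routes. Fraser–Schoen [FS] and Karpukhin–Métras [KM] use almost-everywhere differentiability, limits of eigenfunctions, and Hahn–Banach. Karpukhin–Stern [KS] give analogous characterizations for smooth densities and potentials. Petrides–Tewodrose [PT] compute one-sided derivatives for abstract Rayleigh quotients and derive such conditions from Clarke's subdifferential calculus, with a converse under a spectral gap. Vinokurov [V] computes the Clarke subdifferential even at the edge of the essential spectrum. The frameworks of [PT] and [V] are much more general than the present setting.

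### What is new

We keep the general idea of combining a first variation with convexity, but replace the machinery at each stage by a short computation.

| Task | Earlier tools | Here |
|---|---|---|
| One-sided derivatives | Analytic branches, or limits of perturbed eigenfunctions | One inequality between quadratic forms; no perturbed eigenfunction appears |
| Sum of squares | A separation theorem, or Clarke calculus | Minimize $\int\sqrt{1+h^2}$; the resulting direction is automatically bounded |
| Smoothness | An $L^p$ iteration, then a second bootstrap | Condition (S) itself bounds the gradients, so one $L^2$ induction suffices |

In particular, we need no a priori bound on eigenfunctions. In [EM] such a bound is needed to make the separating function admissible.

Steps 1–4 below prove the full theorem of [EM]. Step 5 adds the necessity of (G), which to my knowledge is new.

The devices have classical antecedents. Step 1 is in the spirit of quadratic residual bounds for Hermitian matrices [Ma, LL]. Step 3 adapts the nearest-point proof of convex separation. Perturbations concentrated near a point, as in Step 5, are familiar in eigenvalue optimization; compare [AHS].

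### Standard facts used

Besides elementary properties of Sobolev functions, we use three textbook facts.

**(F1) Min–max.** The $i$-th eigenvalue of a closed semibounded form $b$ with domain $\mathcal V$ is
$$\min_{W\subset\mathcal V,\ \dim W=i}\ \ \max_{f\in W,\ \|f\|=1}b(f).$$
In particular, it is monotone in $b$.

**(F2) $L^2$ regularity** [Mc, Ch. 4]. Let $s\ge0$ be an integer. If $f\in H^1$ solves $-\Delta f=v$ weakly and $v\in H^s_{\rm loc}$, then $f\in H^{s+2}_{\rm loc}$. Under the homogeneous Neumann condition this also holds up to smooth parts of the boundary.

**(F3) Products** [T, Ch. 13, §3]. For each integer $s\ge0$, the space $H^s_{\rm loc}\cap L^\infty$ is closed under products, also up to smooth parts of the boundary.

## 2. Proof

Write $\lambda=\lambda_i(q)$ and $m=\dim E$. Let $n$ be the number of eigenvalues below $\lambda$, so that $i=n+r$ with $1\le r\le m$. Condition (G) says that $r\in\{1,m\}$.

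For bounded $u$, let $\mu_1\le\dots\le\mu_m$ be the eigenvalues of the quadratic form
$$Q_u(f)=\int uf^2$$
on the Euclidean space $(E,\|\cdot\|)$.

### Step 1. The derivatives

We show that
$$D_u^+=\mu_r,\qquad D_u^-=\mu_{m+1-r}.\tag{1}$$

By scaling, assume $|u|\le1$, and let $|t|\le1$. Write an element of $\mathcal V$ as $f+g$ with $f\in E$ and $g\perp E$. Then
$$a_{q+tu}(f+g)=\lambda\|f\|^2+tQ_u(f)+a_q(g)+t\int u\,(2fg+g^2).$$
The last term has absolute value at most
$$2|t|\,\|f\|\,\|g\|+|t|\,\|g\|^2\le |t|^{3/2}\|f\|^2+2|t|^{1/2}\|g\|^2.$$
Hence $b_-\le a_{q+tu}\le b_+$, where
$$b_\pm(f+g)=\Big[(\lambda\pm|t|^{3/2})\|f\|^2+tQ_u(f)\Big]+\Big[a_q(g)\pm2|t|^{1/2}\|g\|^2\Big].$$

These forms do not couple $f$ and $g$. Their eigenvalues are therefore
$$\lambda+t\mu_s\pm|t|^{3/2}\quad(1\le s\le m)\qquad\text{and}\qquad \lambda_j(q)\pm2|t|^{1/2}\quad(\lambda_j(q)\ne\lambda).$$
For small $t$, exactly $n$ numbers of the second list lie below the first list, and all the others lie above it. So the $i$-th eigenvalue of $b_\pm$ is the $r$-th smallest number of the first list. By (F1),
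$$|\lambda_i(q+tu)-\lambda-t\mu_s|\le|t|^{3/2},$$
with $s=r$ for $t>0$ and $s=m+1-r$ for $t<0$. This proves (1).

### Step 2. (S) and (G) imply criticality

For admissible $u$, condition (S) gives $\sum_\ell Q_u(f_\ell)=\int u=0$. Hence $\mu_1\le0\le\mu_m$. By (G) and (1), $D_u^+D_u^-=\mu_1\mu_m\le0$.

### Step 3. Criticality implies (S)

Let $K$ be the convex hull of $\{f^2:f\in E,\ \|f\|=1\}$. It consists of the finite sums of squares of elements of $E$ that have integral $1$. It is compact, being the convex hull of a compact subset of a finite-dimensional subspace of $L^1$. Put $C=K-1$. We must show that $0\in C$.

Choose $h\in C$ minimizing $\int\sqrt{1+h^2}$, and set
$$w=\frac{h}{\sqrt{1+h^2}},\qquad u=w-\int w.$$
Since $|w|\le1$, the function $u$ is admissible.

For $p\in C$, differentiating along the segment from $h$ to $p$ gives $\int w(p-h)\ge0$. Dominated convergence applies because $x\mapsto\sqrt{1+x^2}$ is $1$-Lipschitz. Since $\int p=0$, we obtain
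$$\int up=\int wp\ \ge\ \int wh=\int\frac{h^2}{\sqrt{1+h^2}}=:c\qquad\text{for all }p\in C.\tag{2}$$

Taking $p=f^2-1$ gives $Q_u(f)\ge c$ for every unit $f\in E$. By (1), both $D_u^+$ and $D_u^-$ are at least $c\ge0$. Criticality forces $c=0$, so $h=0$.

### Step 4. Consequences of (S)

The functions $f_\ell$ in (S) are bounded by $1$. In the Dirichlet case their squares would lie in $H_0^1$. This would give $1\in H^1_0$, contradicting Poincaré's inequality.

In the other cases, put $F=(f_1,\dots,f_k)$. Test the equation of $f_\ell$ against $\varphi f_\ell$, where $\varphi$ is smooth with compact support in the interior, and sum over $\ell$. Since $\sum f_\ell^2=1$ and $\sum f_\ell\nabla f_\ell=0$, we get $\int\varphi\,(|\nabla F|^2+q-\lambda)=0$. Thus
$$|\nabla F|^2=\lambda-q,\qquad -\Delta F=|\nabla F|^2F.\tag{3}$$

The first identity shows that $\nabla F$ is bounded, because $q$ is. If $F\in H^{s+1}_{\rm loc}$, then (F3) gives $|\nabla F|^2F\in H^s_{\rm loc}$, and (F2) gives $F\in H^{s+2}_{\rm loc}$. By induction from $s=0$ and Sobolev embedding, $F$ is smooth. So is $q=\lambda-|\nabla F|^2$.

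This completes the proof of the theorem of El Soufi and Moukadem.

### Step 5. Criticality implies (G)

Suppose that $q$ is critical and $1<r<m$. By Steps 3 and 4, $q$ is smooth, and by (F2) so is every element of $E$.

Fix an interior point $x$. For a ball $B$ centred at $x$, take the admissible function $u=1-\mathbf 1_B/\int\mathbf 1_B$. As $B$ shrinks,
$$Q_u(f)\longrightarrow\|f\|^2-f(x)^2\qquad(f\in E).$$
The limit form is the identity minus a nonnegative form of rank at most one. All its eigenvalues, except possibly the smallest, equal $1$. Hence $\mu_2>0$ for small $B$.

Both $r$ and $m+1-r$ are at least $2$, so (1) gives $D_u^+D_u^->0$. This is a contradiction. ∎

**Example.** On the round $S^2$, constant potentials have $\lambda_2=\lambda_3=\lambda_4$, and the coordinate functions satisfy (S). These potentials are critical for $\lambda_2$ and $\lambda_4$, but not for $\lambda_3$. For variations of the metric, [PT] makes the related observation that the classical sub- and superdifferentials of this middle eigenvalue are empty.

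**Remark on smoothness.** Smoothness can fail at a boundary that is only $C^1$, so our convention loses nothing. Let $M$ be the image of $\{1\le|z|\le2\}$ under $\Phi(z)=z+\frac1{10}(2-z)^{3/2}$. This map is conformal and $C^1$ up to the boundary. It is injective because $|\Phi'-1|\le\frac3{10}$ on the disc $|z|\le2$.

Define $F(\Phi(z))=z/|z|$ and $q(\Phi(z))=-|z\Phi'(z)|^{-2}$. By conformal invariance of the Dirichlet integral, the two components of $F$ are Neumann eigenfunctions of $-\Delta+q$ with eigenvalue $0$. They satisfy (S), so the bounded potential $q$ is critical for the first index of that cluster. But $q$ has a square-root singularity at the boundary point $2$.

## 3. Gaps and local extrema

Formulas (1) and (2) also give Theorems 1.4–1.6 of [EM]. Write $E_i$ and $K_i$ for the space $E$ and the set $K$ attached to $\lambda_i(q)$. Criticality of a gap $\lambda_j-\lambda_i$, with $i\ne j$, is defined by one-sided derivatives as before. Local extrema are taken along each line $q+tu$ with $u$ admissible. In the conditions below, all eigenvalues are evaluated at $q$.

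**Proposition 1** ([EM, Theorem 1.5]). *If $q$ is critical for $\lambda_j-\lambda_i$, then $K_i\cap K_j\neq\emptyset$. That is, some nonzero sum of squares from $E_i$ equals a sum of squares from $E_j$. The converse holds if $\lambda_i<\lambda_{i+1}$ and $\lambda_{j-1}<\lambda_j$.*

*Proof.* The derivation of (2) applies unchanged to $C=K_j-K_i$, which is also a compact convex set of functions of mean zero. By (1), each one-sided derivative of the gap equals $\int up$ for some $p\in C$. Criticality therefore again forces $h=0$, so $0\in C$.

Under the extra hypothesis, (1) shows that the right and left derivatives are $\min_{p\in C}\int up$ and $\max_{p\in C}\int up$. If $0\in C$, their product is nonpositive. ∎

**Proposition 2** ([EM, Theorems 1.4 and 1.6]).

*(a) Let $i\ge2$. At a local minimizer of $\lambda_i$ we have $\lambda_i=\lambda_{i-1}$. At a local maximizer we have $\lambda_i=\lambda_{i+1}$.*

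*(b) At a local minimizer of $\lambda_j-\lambda_i$ we have $\lambda_i=\lambda_{i+1}$ or $\lambda_j=\lambda_{j-1}$. At a local maximizer we have $\lambda_i=\lambda_{i-1}$ or $\lambda_j=\lambda_{j+1}$.*

*Proof.* Take $C=K_i-1$ in (a) and $C=K_j-K_i$ in (b), and suppose the conclusion fails. By (1), the right derivative is $\min_{p\in C}\int up\ge0$ at a minimizer, and $\max_{p\in C}\int up\le0$ at a maximizer. Applying this to $\pm u$ gives $\int up=0$ for all admissible $u$ and all $p\in C$. Hence $C=\{0\}$.

In (a), a unit $f\in E_i$ then has $|f|=1$. Since $|\nabla f|=|\nabla|f||=0$, it is constant. Thus $q\equiv\lambda_i$, and $\lambda_i$ is the simple lowest eigenvalue. This contradicts $i\ge2$.

In (b), $|f|=|g|$ for all unit $f\in E_i$ and $g\in E_j$. So $\lambda_i=a_q(|f|)=a_q(|g|)=\lambda_j$, and we may choose $f,g$ orthonormal in $E_i=E_j$. Then $f$, $g$ and $(f+g)/\sqrt2$ have the same square. This gives $fg=0$ and $f^4=f^2g^2=0$, a contradiction. ∎
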